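\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\corr}[1]{\langle {#1} \rangle}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\pd}{\partial}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\vac}{|0\rangle}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\tA}{\widetilde{A}}

\newtheorem{thm}{Theorem}[section]

\begin{document}
\title[Zhou's Formula for Witten-Kontsevich Tau-Function]
{A Short Proof of Zhou's Formula for Witten-Kontsevich Tau-Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive Zhou's explicit formula for the Witten-Kontsevich tau-function
from the KdV property and the dilaton equation, by solving one first-order recursion.
\end{abstract}

\maketitle

\section{Introduction}

According to the Witten Conjecture/Kontsevich Theorem \cite{Witten, Kon},
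the partition function $Z_{WK}$ of $\psi$-class intersection numbers on $\Mbar_{g,n}$
is a KdV tau-function.
Zhou \cite{Zhou} determined the corresponding vector of the fermionic Fock space.
In suitable coordinates it is
\begin{equation} \label{eqn:Bogoliubov}
Z_{WK} = e^A \vac, \qquad
A = \sum_{m,n \geq 0} A_{m,n} \psi_{-m-\half}\psi^*_{-n-\half}.
\end{equation}
Here $A_{m,n}$ vanishes unless $m+n \equiv -1 \pmod 3$,
and for $m \geq 1$, $n \geq 0$ and $r \in \{0,1,2\}$,
\begin{equation} \label{eqn:Zhou}
\begin{split}
A_{3m-1-r,\,3n+r} = {} & (-1)^{n+r} \biggl(-\frac{\sqrt{-2}}{144}\biggr)^{m+n}
\frac{(6m+1)!!}{(2m+2n)!} \prod_{j=0}^{n-1}(m+j) \\
& \cdot \prod_{j=1}^{n}(2m+2j-1) \cdot
\biggl(B_n(m) + \frac{b_n}{6m+(-1)^r}\biggr),
\end{split}
\end{equation}
where
\begin{equation} \label{eqn:Bb}
b_n = \frac{2^n (6n+1)!!}{(2n)!}, \qquad
B_n(m) = \frac{1}{6}\sum_{j=1}^n 108^j \, b_{n-j} \, (m+n)_{[j-1]},
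\end{equation}
with $(y)_{[j]} = y(y-1)\cdots(y-j+1)$ and $(y)_{[0]} = 1$.

We know of two proofs.
Zhou extracts an ansatz for $A_{m,n}$ from examples
and checks the Virasoro constraints $L_{-1}$, $L_0$, $L_1$, $L_2$ for it, case by case modulo $3$.
Balogh and Yang \cite{Balogh-Yang} gave a simpler proof, which is the work closest to ours.
They start from the description of $Z_{WK}$ by two Airy series,
due to Kac-Schwarz \cite{Kac-Schwarz} and Itzykson-Zuber \cite{Itzykson-Zuber}.
Gaussian elimination in $2 \times 2$ blocks gives them a recursion relating $A_{m+2,n}$ to $A_{m,n+2}$,
and they verify that \eqref{eqn:Zhou} satisfies this recursion and its boundary conditions.
In both proofs the recursions move both indices,
so one has to establish identities between the sums $B_n$ at different arguments,
such as $B_n(m)$ and $B_{n-1}(m+1)$.

In this paper we find a recursion that moves only one index, and solve it.
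The KdV property and the dilaton equation show that the space of Laurent series attached to $Z_{WK}$
is preserved by $z^2$ and by $D = h^{-1}z^3 + \frac{1}{3}z\pd_z$, where $h$ is a constant.
So for every number $s$ it is preserved by
$$(D+s)^2 - h^{-2}z^6.$$
The top terms cancel, and this operator sends each monomial to a sum of two monomials.
It therefore gives a relation among three neighboring coefficients,
and we choose $s$ so as to delete one of the three.
What is left is the recursion
$$B_n(m) = 108(m+n)B_{n-1}(m) + 18b_{n-1},$$
which merely restates the definition \eqref{eqn:Bb}.
One computation covers all three values of $r$, and the answer need not be known in advance.
We do not use the Airy description of $Z_{WK}$, the string equation or the higher Virasoro constraints,
and no identity for $B_n$ remains to be verified.
Besides Kontsevich's theorem, on which the earlier proofs also rest,
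the only facts about $\Mbar_{g,n}$ that we need are its dimension, the dilaton equation,
and the values of $\corr{\tau_0^3}_0$ and $\corr{\tau_1}_1$.

Several ingredients are known, and we reprove them in the form we need.
The space of Laurent series and its normalized basis are due to Sato \cite{Sato}.
Turning linear constraints into operators that preserve this space is the method of \cite{Kac-Schwarz},
and products of such operators were used to obtain $W$-constraints in \cite{FKN, Adler-vM}.
In the variable $z^3$, the operators $D$ and $z^6$ are, up to normalization,
those of the generalized Br\'ezin-Gross-Witten model \cite{MMS, Alexandrov}.
For that model, Alexandrov \cite{Alexandrov} used a quadratic expression in them
to determine the first basis vector,
and the analogues of the $A_{m,n}$ were computed in \cite{DYZ}.
The step that we have not seen elsewhere is to apply the quadratic operator to every basis vector,
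with $s$ depending on the coefficient to be computed.

Section 2 fixes notation, and Section 3 states the facts about $Z_{WK}$ that we quote.
The theorem is formulated in Section 4.
We derive the recursion in Section 5 and solve it in Section 6.

\section{Preliminaries on Fermions and Tau-Functions}

Everything in this section is standard, see \cite{MJD, Macdonald}.

\subsection{Fermionic Fock space}
A wedge of charge $q \in \bZ$ is an expression
$\underline{a_1} \wedge \underline{a_2} \wedge \cdots$,
where $a_1 > a_2 > \cdots$ lie in $\bZ+\half$ and $a_i = q-i+\half$ for large $i$.
Its degree is the sum of $|a|$ over the positive half-integers $a$ that occur in it
and the negative ones that do not.
Let $\cF$ be the space of possibly infinite linear combinations of wedges,
and let $E$ multiply each wedge by its degree.
The vacuum is $\vac = \underline{-\half} \wedge \underline{-\frac{3}{2}} \wedge \cdots$.

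For $a \in \bZ+\half$, let $\psi_{-a}$ be exterior multiplication by $\underline{a}$ on the left.
Let $\psi_a^*$ be its adjoint for the bilinear pairing in which the wedges are orthonormal.
Then $[\psi_a, \psi^*_{a'}]_+ = \delta_{a+a',0}$, and the other anticommutators vanish.
With $\alpha_k = \sum_a \psi_{-a}\psi^*_{a+k}$ for $k \geq 1$, one has
\begin{equation} \label{eqn:CR}
[\alpha_k, \psi_a] = \psi_{a+k}, \qquad [E, \psi_a] = -a\,\psi_a.
\end{equation}

\subsection{The boson-fermion correspondence}
The wedges of charge $0$ are indexed by partitions $\mu$, through $a_i = \mu_i - i + \half$.
If $\mu = (m_1, \dots, m_k | n_1, \dots, n_k)$ in Frobenius notation, the wedge is
\begin{equation} \label{eqn:Mu}
|\mu\rangle = (-1)^{n_1+\cdots+n_k} \prod_{i=1}^k \psi_{-m_i-\half}\psi^*_{-n_i-\half} \vac.
\end{equation}
Let $p_k$ be the power sums, and put $T_k = p_k/k$.
Sending $|\mu\rangle$ to the Schur function $s_\mu$ identifies
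the charge $0$ part of $\cF$ with $\bC[[T_1, T_2, \dots]]$.
Under this identification,
$$\alpha_k = \frac{\pd}{\pd T_k}, \qquad E = \sum_{k \geq 1} kT_k\frac{\pd}{\pd T_k}.$$

\subsection{Tau-functions}
A series $\tau \in \bC[[T_1, T_2, \dots]]$ is a tau-function of the KdV hierarchy
if it is independent of $T_2, T_4, \dots$ and satisfies the bilinear identity
\begin{equation} \label{eqn:Bilinear}
\sum_{a \in \bZ+\half} \psi_{-a}\tau \otimes \psi_a^*\tau = 0.
\end{equation}
The operator $\sum_a \psi_{-a} \otimes \psi_a^*$ preserves total degree,
so a substitution $T_k \mapsto c^kT_k$ with $c \neq 0$ takes tau-functions to tau-functions.

\section{Bosonic Description of Witten-Kontsevich Tau-Function}

\subsection{Free energy and partition function}
For $2g-2+n > 0$, let
$\corr{\tau_{d_1}\cdots\tau_{d_n}}_g = \int_{\Mbar_{g,n}} \psi_1^{d_1}\cdots\psi_n^{d_n}$
be the intersection numbers of the cotangent line classes. Put
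$$F = \sum_{g,n} \frac{1}{n!} \sum_{d_1, \dots, d_n \geq 0}
\corr{\tau_{d_1}\cdots\tau_{d_n}}_g \, t_{d_1}\cdots t_{d_n},
\qquad Z_{WK} = e^F,$$
and set $\deg t_d = 2d+1$.
Since $\dim \Mbar_{g,n} = 3g-3+n$, the terms coming from $\Mbar_{g,n}$ have degree $3(2g-2+n)$.
In particular, every term of $Z_{WK}$ has degree divisible by $3$.

\subsection{The dilaton equation}
The following are in \cite{Witten}:
$\corr{\tau_0^3}_0 = 1$, $\corr{\tau_1}_1 = \frac{1}{24}$, and
$$\corr{\tau_1\tau_{d_1}\cdots\tau_{d_n}}_g = (2g-2+n)\corr{\tau_{d_1}\cdots\tau_{d_n}}_g
\qquad (2g-2+n>0).$$
By the degree count above, they say that
\begin{gather}
Z_{WK} = 1 + \frac{t_0^3}{6} + \frac{t_1}{24} + (\text{degree} \geq 6), \label{eqn:Low-t} \\
\frac{\pd Z_{WK}}{\pd t_1}
= \frac{1}{3}\sum_{d \geq 0}(2d+1)t_d\frac{\pd Z_{WK}}{\pd t_d} + \frac{1}{24}Z_{WK}.
\label{eqn:Dilaton-t}
\end{gather}

\subsection{Witten Conjecture/Kontsevich Theorem} \label{sec:Kon}
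We use this theorem in the form proved in \cite{Kon}:
in the variables $T_{2d+1} = t_d/(2d+1)!!$, the series $Z_{WK}$ is a tau-function of the KdV hierarchy.

\section{Main Theorem}

\subsection{Zhou's coordinates}
From now on we use the variables of \cite{Zhou}, which are given by
\begin{equation} \label{eqn:Coord}
t_d = (2d+1)!!\,\biggl(\frac{\sqrt{-2}}{2}\biggr)^{2d+1} T_{2d+1}.
\end{equation}
They differ from those of \S\ref{sec:Kon} by a substitution $T_k \mapsto c^kT_k$,
so $Z_{WK}$ still satisfies \eqref{eqn:Bilinear}. Put
$$h = -\frac{3\sqrt{-2}}{4},$$
so that $t_0^3 = \frac{h}{3}p_1^3$ and $t_1 = hT_3 = \frac{h}{3}p_3$.
The absence of $T_2$ and equation \eqref{eqn:Dilaton-t} now read
\begin{equation} \label{eqn:Eigen}
\alpha_2 Z_{WK} = 0, \qquad
\Bigl(h^{-1}\alpha_3 - \frac{1}{3}E\Bigr) Z_{WK} = \frac{1}{24}Z_{WK}.
\end{equation}
Since $p_1^3 = s_{(2|0)} + 2s_{(1|1)} + s_{(0|2)}$ and $p_3 = s_{(2|0)} - s_{(1|1)} + s_{(0|2)}$,
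equation \eqref{eqn:Low-t} becomes
\begin{equation} \label{eqn:Low}
Z_{WK} = 1 + \frac{h}{72}\bigl(5s_{(2|0)} + 7s_{(1|1)} + 5s_{(0|2)}\bigr) + (\text{degree} \geq 6).
\end{equation}

\subsection{Fermionic formula for $Z_{WK}$}

\begin{thm}[Zhou \cite{Zhou}] \label{thm:Main}
In the coordinates \eqref{eqn:Coord}, formula \eqref{eqn:Bogoliubov} holds,
where $A_{m,n} = 0$ for $m+n \not\equiv -1 \pmod 3$
and the other $A_{m,n}$ are given by \eqref{eqn:Zhou}.
\end{thm}

Expanding $e^A$ and using \eqref{eqn:Mu} gives the equivalent bosonic statement
$$Z_{WK} = \sum_{|\mu| \equiv 0 \ (\mathrm{mod}\ 3)}
(-1)^{n_1+\cdots+n_k}\det(A_{m_i,n_j})_{1 \leq i,j \leq k} \cdot s_\mu,$$
where $\mu = (m_1, \dots, m_k|n_1, \dots, n_k)$.
We prove the theorem in the two remaining sections.

\section{Derivation of the Recursion}

\subsection{The Bogoliubov form} \label{sec:Sato}
Let $\tA_{m,n}$ be $(-1)^n$ times the coefficient of $s_{(m|n)}$ in $Z_{WK}$.
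By \eqref{eqn:Mu}, this is the pairing of $Z_{WK}$ with $\psi_{-m-\half}\psi^*_{-n-\half}\vac$.
It vanishes unless $3$ divides the degree $m+n+1$.
For a Laurent series $f = \sum_k f_kz^k \in \bC((z^{-1}))$, put
$$\psi[f] = \sum_k f_k\psi_{k+\half}.$$
This operator is defined on $\cF$, since only finitely many $k$ contribute in each degree. Let
$$W = \{f \in \bC((z^{-1})) : \psi[f]Z_{WK} = 0\}, \qquad
w_n = z^n + \sum_{m \geq 0}\tA_{m,n}z^{-m-1}.$$

Fix $n \geq 0$, take $\tau = Z_{WK}$ in \eqref{eqn:Bilinear},
and pair the second factor with $\psi^*_{-n-\half}\vac$.
The coefficient of $\psi_{-a}Z_{WK}$ is then the pairing of $Z_{WK}$
with $\psi_{-a}\psi^*_{-n-\half}\vac$.
It equals $1$ for $a = -n-\half$, equals $\tA_{m,n}$ for $a = m+\half > 0$, and is $0$ otherwise.
Thus $\psi[w_n]Z_{WK} = 0$, that is, $w_n \in W$.

The operator $\tA = \sum_{m,n \geq 0} \tA_{m,n}\psi_{-m-\half}\psi^*_{-n-\half}$
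commutes with $\psi_a$ for $a<0$,
and $[\tA, \psi_{n+\half}] = \sum_m \tA_{m,n}\psi_{-m-\half}$.
Hence $\psi[w_n] = e^{\tA}\psi_{n+\half}e^{-\tA}$,
and so $\psi_{n+\half}$ kills $e^{-\tA}Z_{WK}$ for all $n \geq 0$.
This means that every wedge occurring in $e^{-\tA}Z_{WK}$ contains all negative half-integers.
The only such wedge of charge $0$ is $\vac$, and its coefficient is $1$ because $\tA$ raises degree.
Therefore
$$Z_{WK} = e^{\tA}\vac,$$
and it remains to show that the $\tA_{3m-1-r,\,3n+r}$ are given by \eqref{eqn:Zhou}.

\subsection{Two properties of $W$} \label{sec:W}
First, \emph{an element of $W$ is determined by its polynomial part}.
Indeed, suppose that $f \neq 0$ has leading term $cz^{-m-1}$ with $m \geq 0$.
Then the lowest degree part of $\psi[f]Z_{WK}$ is $c\,\psi_{-m-\half}\vac \neq 0$, so $f \notin W$.

Second, \emph{$W$ is preserved by $z^2$ and by $D = h^{-1}z^3 + \frac{1}{3}z\pd_z$}.
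Indeed, \eqref{eqn:CR} gives
$$\bigl[\alpha_2, \psi[f]\bigr] = \psi[z^2f], \qquad
\bigl[h^{-1}\alpha_3 - \tfrac{1}{3}E, \psi[f]\bigr] = \psi\bigl[Df + \tfrac{1}{6}f\bigr],$$
and for $f \in W$ both commutators kill $Z_{WK}$, by \eqref{eqn:Eigen}.

\subsection{A relation with a free parameter}
Fix $r \in \{0,1,2\}$. For $k \in \bZ$, $m \geq 1$ and $n \geq 0$, put
$$e_k = h^{-k}z^{3k+r}, \qquad X_{m,n} = h^{-m-n}\tA_{3m-1-r,\,3n+r}.$$
Then $e_k$ is a polynomial exactly when $k \geq 0$, and $W$ contains
$$v_n = h^{-n}w_{3n+r} = e_n + \sum_{m \geq 1}X_{m,n}e_{-m}.$$

For any $u \in \bC$, the operator
$$H = \Bigl(D + u + \frac{1}{2} - \frac{r}{3}\Bigr)^2 - h^{-2}z^6$$
preserves $W$, by the second property in \S\ref{sec:W}.
From $(D - \frac{r}{3})e_k = e_{k+1} + ke_k$ and $h^{-2}z^6e_k = e_{k+2}$ we get
$$He_k = 2(u+k+1)\,e_{k+1} + (u+k+\tfrac{1}{2})^2\,e_k.$$
By the first property it follows that
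$$Hv_n = 2(u+n+1)\,v_{n+1} + (u+n+\tfrac{1}{2})^2\,v_n + 2uX_{1,n}\,v_0,$$
because the two sides lie in $W$ and have the same polynomial part.
On the left, the coefficient of $e_{-m}$ is $2(u-m)X_{m+1,n} + (u-m+\half)^2X_{m,n}$.
Comparing with the right, we obtain for all $m \geq 1$, $n \geq 0$ and $u \in \bC$:
\begin{equation} \label{eqn:Master}
\begin{split}
(u-m)X_{m+1,n} = {} & (u+n+1)X_{m,n+1} + uX_{m,0}X_{1,n} \\
& + \tfrac{1}{2}(m+n)(2u+1+n-m)X_{m,n}.
\end{split}
\end{equation}
The choice $u = m$ removes $X_{m+1,n}$ and leaves a recursion in $n$:
\begin{equation} \label{eqn:Rec}
(m+n+1)\Bigl(X_{m,n+1} + \frac{m+n}{2}X_{m,n}\Bigr) = -mX_{m,0}X_{1,n}.
\end{equation}

\section{Solution of the Recursion}

Let $\sigma = (-1)^r$. The definitions \eqref{eqn:Bb} amount to $b_0 = 1$, $B_0 = 0$ and, for $n \geq 1$,
\begin{align}
nb_n & = 3(6n+\sigma)(6n-\sigma)\,b_{n-1}, \label{eqn:b} \\
B_n(m) & = 108(m+n)B_{n-1}(m) + 18b_{n-1}. \label{eqn:B}
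\end{align}
For \eqref{eqn:B}, separate the term $j=1$ of the sum.

\subsection{Boundary values}
Put $x_m = X_{m,0}$ for $m \geq 1$, and $x_0 = 1$.
By \eqref{eqn:Low}, $72x_1$ equals $5$, $-7$, $5$ for $r = 0,1,2$, that is, $72x_1 = 6\sigma-1$.
Take $n = 0$, $u = -1$ in \eqref{eqn:Master}, and take $m = 1$ in \eqref{eqn:Rec}:
\begin{align*}
(m+1)\,x_{m+1} & = \bigl(\tfrac{1}{2}m(m+1) + x_1\bigr)x_m, \\
(n+2)X_{1,n+1} & = -\bigl(\tfrac{1}{2}(n+1)(n+2) + x_1\bigr)X_{1,n}.
\end{align*}
Since $X_{1,0} = x_1$, comparison of the two lines gives
\begin{equation} \label{eqn:Row}
X_{1,n} = (-1)^nx_{n+1}.
\end{equation}
The first line, which is trivially true for $m = 0$, can be written as
$72n\,x_n = (6n-\sigma)(6n-6+\sigma)\,x_{n-1}$ for $n \geq 1$.
By \eqref{eqn:b}, its solution is
\begin{equation} \label{eqn:x}
216^nx_n = \frac{\sigma b_n}{6n+\sigma} = b_n - 18(6n-\sigma)b_{n-1} \qquad (n \geq 1).
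\end{equation}

\subsection{The general coefficient}
Fix $m \geq 1$. As $x_m \neq 0$, we may define $C_n$ by
\begin{equation} \label{eqn:C}
X_{m,n} = \frac{(-1)^n}{216^n}\cdot\frac{m\,x_m}{m+n}\,C_n.
\end{equation}
By \eqref{eqn:Row}, the recursion \eqref{eqn:Rec} becomes
\begin{equation} \label{eqn:RecC}
C_0 = 1, \qquad C_n = 108(m+n)C_{n-1} + 216^nx_n.
\end{equation}
Inserting the last expression in \eqref{eqn:x}, we find
$$C_n - b_n = 108(m+n)(C_{n-1} - b_{n-1}) + 18(6m+\sigma)b_{n-1}.$$
This is the recursion \eqref{eqn:B} multiplied by $6m+\sigma$, and $C_0 - b_0 = 0$.
Hence $C_n = (6m+\sigma)B_n(m) + b_n$.
Now \eqref{eqn:x} and \eqref{eqn:C} give
\begin{equation} \label{eqn:Final}
\tA_{3m-1-r,\,3n+r} = (-1)^{n+r}\Bigl(\frac{h}{216}\Bigr)^{m+n}\frac{m\,b_m}{m+n}
\Bigl(B_n(m) + \frac{b_n}{6m+\sigma}\Bigr).
\end{equation}
Finally, $h/216 = -\sqrt{-2}/288$, and from
$(2m+2n)! = (2m)!\,2^n\prod_{j=1}^n(m+j)(2m+2j-1)$ we get
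$$\frac{1}{2^{m+n}}\cdot\frac{m\,b_m}{m+n}
= \frac{(6m+1)!!}{(2m+2n)!}\prod_{j=0}^{n-1}(m+j)\prod_{j=1}^n(2m+2j-1).$$
So the right-hand sides of \eqref{eqn:Final} and \eqref{eqn:Zhou} agree,
and Theorem \ref{thm:Main} is proved. \qed

\subsection{A shorter form of the coefficients}
Iterating \eqref{eqn:RecC} directly gives
$$A_{3m-1-r,\,3n+r} = (-1)^nh^{m+n}\frac{m\,x_m}{m+n}\sum_{j=0}^n\frac{(m+n)_{[j]}}{2^j}\,x_{n-j}.$$
For example, $(x_1,x_2)$ equals $(\frac{5}{72},\frac{385}{10368})$ for $r = 0$
and $(-\frac{7}{72},-\frac{455}{10368})$ for $r = 1$.
With $m = 2$ and $n = 1$ this yields
$$A_{5,3} = -\frac{87010\sqrt{-2}}{2654208}, \qquad A_{4,4} = \frac{91910\sqrt{-2}}{2654208},$$
in agreement with the expansion computed from intersection numbers in \cite[\S 4.3]{Zhou}.

\begin{thebibliography}{99}

\bibitem{Adler-vM}
M.~Adler, P.~van Moerbeke,
{\em A matrix integral solution to two-dimensional $W_p$-gravity},
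Comm. Math. Phys. 147 (1992), 25--56.

\bibitem{Alexandrov}
A.~Alexandrov,
{\em Cut-and-join description of generalized Brezin-Gross-Witten model},
Adv. Theor. Math. Phys. 22 (2018), 1347--1399. arXiv:1608.01627.

\bibitem{Balogh-Yang}
F.~Balogh, D.~Yang,
{\em Geometric interpretation of Zhou's explicit formula for the Witten-Kontsevich tau function},
Lett. Math. Phys. 107 (2017), 1837--1857. arXiv:1412.4419.

\bibitem{DYZ}
B.~Dubrovin, D.~Yang, D.~Zagier,
{\em On tau-functions for the KdV hierarchy},
Selecta Math. 27 (2021). arXiv:1812.08488.

\bibitem{FKN}
M.~Fukuma, H.~Kawai, R.~Nakayama,
{\em Infinite dimensional Grassmannian structure of two-dimensional quantum gravity},
Comm. Math. Phys. 143 (1992), 371--403.

\bibitem{Itzykson-Zuber}
C.~Itzykson, J.-B.~Zuber,
{\em Combinatorics of the modular group II: the Kontsevich integrals},
Internat. J. Modern Phys. A 7 (1992), 5661--5705.

\bibitem{Kac-Schwarz}
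V.~Kac, A.~Schwarz,
{\em Geometric interpretation of the partition function of 2D gravity},
Phys. Lett. B 257 (1991), 329--334.

\bibitem{Kon}
M.~Kontsevich,
{\em Intersection theory on the moduli space of curves and the matrix Airy function},
Comm. Math. Phys. 147 (1992), 1--23.

\bibitem{Macdonald}
I.~G.~Macdonald,
{\em Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{MMS}
A.~Mironov, A.~Morozov, G.~W.~Semenoff,
{\em Unitary matrix integrals in the framework of the generalized Kontsevich model},
Internat. J. Modern Phys. A 11 (1996), 5031--5080. arXiv:hep-th/9404005.

\bibitem{MJD}
T.~Miwa, M.~Jimbo, E.~Date,
{\em Solitons: differential equations, symmetries and infinite dimensional algebras},
Cambridge Tracts in Math. 135, Cambridge University Press, 2000.

\bibitem{Sato}
M.~Sato,
{\em Soliton equations as dynamical systems on infinite dimensional Grassmann manifolds},
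RIMS K\^oky\^uroku 439 (1981), 30--46.

\bibitem{Witten}
E.~Witten,
{\em Two-dimensional gravity and intersection theory on moduli space},
Surveys in Differential Geometry 1 (1991), 243--310.

\bibitem{Zhou}
J.~Zhou,
{\em Explicit formula for Witten-Kontsevich tau-function}, arXiv:1306.5429.

\end{thebibliography}

\end{document}
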